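\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\LR}{\mathcal{L}_{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vol}{\,\alpha\wedge\beta}

\title[The cosymplectic Chern--Hamilton classification]
{An elementary proof of the cosymplectic Chern--Hamilton classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas showed that the critical
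metrics of the Chern--Hamilton energy on compact cosymplectic $3$-manifolds are
the co-K\"ahler metrics and the standard metrics on hyperbolic torus bundles,
and that all of them are global minimizers. We give a short, self-contained
proof of their theorem. It rests on one formula for the torsion in a moving
coframe, and needs no Euler--Lagrange tensor equation, no theory of Anosov flows
and no structure theory of the group $\mathrm{Sol}$.
\end{abstract}

\maketitle

\section{Introduction}

A geometric structure is usually compatible with many Riemannian metrics, and
one may try to single out the best of them by a variational principle. For
contact $3$-manifolds, Chern and Hamilton~\cite{CH} proposed to minimize the
failure of the Reeb field to be Killing. Tanno~\cite{Tanno} found the
Euler--Lagrange equation of this problem, Deng~\cite{Deng} computed the second
variation, and Perrone~\cite{Perrone} related the solutions to hyperbolic
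dynamics. The contact $3$-manifolds that carry a critical metric were then
determined by Hozoori~\cite{Hozoori} and by Mitsumatsu, Peralta-Salas and
Slobodeanu~\cite{MPS}.

This note concerns the cosymplectic version of the problem, introduced and
solved by Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas~\cite{DGMP}. Here a
compact $3$-manifold $M$ carries closed forms $\alpha$ and $\beta$, of degrees
one and two, with $\alpha\wedge\beta$ nowhere zero. The Reeb field $R$ is given
by $\alpha(R)=1$ and $\iota_R\beta=0$. The \emph{torsion} of a compatible metric
$g$ (Definition~\ref{def:compatible}) is the function $\norm{\LR g}^2$, and its
\emph{Chern--Hamilton energy} is
\[
  E(g)=\int_M\norm{\LR g}^2\vol .
\]
The metric is \emph{critical} if $E$ has zero derivative at $g$ along every
smooth curve of compatible metrics through $g$. We give a new proof of the main
result of~\cite{DGMP}.

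\begin{theorem}[{\cite[Theorem 1]{DGMP}}]\label{thm:main}
On a compact, connected cosymplectic $3$-manifold $(M,\alpha,\beta)$, a
compatible metric $g$ is critical precisely when one of the following holds.
\begin{enumerate}
\item The Reeb field is Killing, $\LR g=0$. The structure is then co-K\"ahler.
\item Some diffeomorphism carries $(M,\alpha,\beta,g)$ to the mapping torus of a
hyperbolic automorphism of $\TT^2$, with the suspension structure and the metric
of Example~\ref{ex:model}. The torsion is then a positive constant.
\end{enumerate}
Every critical metric is a global minimizer of $E$ on the space of compatible
metrics.
\end{theorem}

The argument runs as follows. In an orthonormal coframe
$(\alpha,\theta_+,\theta_-)$ the torsion equals $8a^2+2(b+c)^2$, where $a,b,c$
are the coefficients of $\LR\theta_\pm$. Where the torsion is positive, we choose
the coframe so that $b+c=0$. Only $a$ then contributes to the first variation,
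and a stretch and a shear of the coframe show that a critical metric satisfies
$\LR\theta_\pm=\pm\mu\theta_\pm$ with $R(\mu)=0$. Since a bounded function cannot
grow exponentially along an orbit, $\mu$ is constant and
$d\theta_\pm=\pm\mu\,\alpha\wedge\theta_\pm$. These equations give coordinates on
the universal cover in which the deck group can be read off. Minimality follows
from the same torsion formula by dropping the second square, and it makes a
separate proof that the models are critical unnecessary.

Table~\ref{tab} compares these steps with those of~\cite{DGMP}, the only earlier
proof that we know. Beyond calculus on manifolds and elementary facts on covering
spaces and discrete subgroups of $\RR^2$, we use a single textbook result: a
local isometry from a complete manifold is a covering.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Ingredients of the two proofs.}\label{tab}
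\begin{tabular}{>{\raggedright\arraybackslash}p{1.9cm}
                >{\raggedright\arraybackslash}p{5.6cm}
                >{\raggedright\arraybackslash}p{3.7cm}}
\toprule
Step & In \cite{DGMP} & Here\\
\midrule
Criticality & The equation $\nabla_R\LR g=0$, by an extension of Tanno's tensor
calculation & Two explicit variations\\
Constant torsion & Sard's theorem, hyperbolic sets, and a theorem excluding
invariant surfaces of Anosov flows & A scalar linear ODE\\
Global structure & Integration of a Lie algebra action, the isometry group of
$\mathrm{Sol}$, the classification of its lattices, and an index-two case &
Three primitives and a group of affine maps of the plane\\
Minimality & Full expansion of the torsion of an arbitrary compatible metric &
One coefficient of one Lie derivative\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients have precedents. Moving coframes were already the language
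of~\cite{CH}. The relations in Proposition~\ref{prop:critical} are known: they are
deduced from the Euler--Lagrange equation in~\cite{Perrone} for contact structures
and in \cite[Section~4]{DGMP} for cosymplectic ones. The growth argument is used
in \cite{MPS}, following Green~\cite{Green}, and in \cite[Section~5.1]{DGMP} to
compute a Lie bracket. We also apply it to the differential of the torsion, as in
the standard proof that smooth first integrals of Anosov flows are constant. The
square $(\mu+R(u))^2$ in our energy bound occurs in Hozoori's curvature formula
for algebraic Anosov contact manifolds~\cite{Hozoori}, and is implicit in the
energy identities of \cite{MPS,DGMP}. Finally, Proposition~\ref{prop:quotient} is
a direct proof of the case we need of the classical description of compact
quotients of $\mathrm{Sol}$ \cite{AGH,Scott}. No result of these works is assumed
below.

The proof also accounts for the analogy with the contact classification observed
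in~\cite{DGMP}. Sections~\ref{sec:critical}, \ref{sec:structure}
and~\ref{sec:min} use only the invariance of $\alpha$ and $\beta$ under the Reeb
flow, so they apply equally when $\beta=d\alpha$. The two settings differ in the
equation that accompanies~\eqref{eq:structure}: $d\alpha=0$ gives the structure
equations of $\mathrm{Sol}$, and $d\alpha=\theta_+\wedge\theta_-$ gives those of
$\mathrm{SL}(2,\RR)$.

\section{Preliminaries}

All objects are smooth, and $(M,\alpha,\beta)$ is a compact, connected
cosymplectic $3$-manifold without boundary. Cartan's formula gives
$\LR\alpha=0$ and $\LR\beta=0$, and Stokes' theorem gives
\begin{equation}\label{eq:stokes}
  \int_M R(f)\vol=\int_M d(f\beta)=0\qquad\text{for all } f\in C^\infty(M).
\end{equation}
For a $1$-form $\theta$ we write $\theta^2=\theta\otimes\theta$.

\subsection{Compatible metrics and their torsion}

\begin{definition}\label{def:compatible}
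A metric $g$ is \emph{compatible} if $\alpha=g(R,\cdot)$ and the endomorphism
$\phi$ defined by $\beta=g(\cdot,\phi\,\cdot)$ satisfies
$\phi^2=-1+\alpha\otimes R$. If moreover the Nijenhuis tensor of $\phi$ is zero,
the structure is \emph{co-K\"ahler}.
\end{definition}

We call two locally defined $1$-forms $(\theta_+,\theta_-)$ an \emph{adapted
pair} for $g$ if
\[
  \beta=\theta_+\wedge\theta_-
  \qquad\text{and}\qquad
  g=\alpha^2+\theta_+^2+\theta_-^2 .
\]
The first equality alone implies that $(\alpha,\theta_+,\theta_-)$ is a coframe
and that $\theta_\pm(R)=0$.

\begin{lemma}\label{lem:pairs}
A metric is compatible if and only if it has an adapted pair near every point.
In that case, every unit $1$-form $\theta_+$ with $\theta_+(R)=0$ extends to a
unique adapted pair $(\theta_+,\theta_-)$.
\end{lemma}

\begin{proof}
Given an adapted pair, let $(R,v_+,v_-)$ be the frame dual to
$(\alpha,\theta_+,\theta_-)$. Then $\alpha=g(R,\cdot)$ and
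$\phi=\theta_-\otimes v_+-\theta_+\otimes v_-$, whose square is
$-1+\alpha\otimes R$.

Conversely, let $g$ be compatible, so that $R$ is a unit normal to $\ker\alpha$.
The map $\phi$ is skew, kills $R$ and has square $-1$ on $\ker\alpha$, so it
rotates $\ker\alpha$ by a right angle. Let $v_+$ be the metric dual of
$\theta_+$ and put $v_-=-\phi v_+$. Then $(R,v_+,v_-)$ is orthonormal and
$\beta(v_+,v_-)=1$, so $\theta_-=g(v_-,\cdot)$ completes the pair. The metric
determines $\theta_-$ up to sign, and $\beta$ fixes the sign.
\end{proof}

\begin{lemma}\label{lem:torsion}
For every adapted pair there are functions $a,b,c$ such that
\[
  \LR\theta_+=a\theta_++b\theta_-,\qquad \LR\theta_-=c\theta_+-a\theta_- .
\]
In terms of these functions,
\begin{align}
  \LR g&=2a(\theta_+^2-\theta_-^2)
   +(b+c)(\theta_+\otimes\theta_-+\theta_-\otimes\theta_+),\label{eq:LRg}\\
  \norm{\LR g}^2&=8a^2+2(b+c)^2.\label{eq:torsion}
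\end{align}
\end{lemma}

\begin{proof}
Since $(\LR\theta_\pm)(R)=R(\theta_\pm(R))=0$, the forms $\LR\theta_\pm$ are
combinations of $\theta_+$ and $\theta_-$. The matrix of coefficients has zero
trace because $\LR(\theta_+\wedge\theta_-)=0$. The Leibniz rule gives
\eqref{eq:LRg}, and summing the squares of its components gives
\eqref{eq:torsion}.
\end{proof}

\begin{remark}\label{rem:cokahler}
The fact that $\LR g=0$ makes the structure co-K\"ahler is due to Goldberg and
Yano~\cite{GY}, and is quickly checked. For a section $X$ of $\ker\alpha$, the
Nijenhuis tensor $N$ of $\phi$ satisfies
\[
  N(X,\phi X)=\alpha([X,\phi X])R,\qquad N(R,X)=-\phi(\LR\phi)X,
\]
and in dimension three these values determine $N$. The first vanishes since
$d\alpha=0$. The second vanishes when the flow preserves $g$, since it then
preserves $\phi$.
\end{remark}

\subsection{Hyperbolic mapping tori}

The following are the models of \cite[Section~2.4]{DGMP}, described by their
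orthonormal coframes.

\begin{example}\label{ex:model}
Let $L\in\mathrm{SL}(2,\ZZ)$ have real eigenvalues $\lambda^{\pm1}$ with
$\abs\lambda>1$, and fix $\tau,V>0$. On the plane with standard coordinates
$(x,y)$, choose linear functions $x_\pm$ with $x_\pm\circ L=\lambda^{\pm1}x_\pm$
and $dx_+\wedge dx_-=V\,dx\wedge dy$. On $\TT^2\times\RR$, where
$\TT^2=\RR^2/\ZZ^2$, set
\[
  \alpha=\tau\,dt,\qquad \beta=V\,dx\wedge dy,\qquad
  \theta_\pm=\abs\lambda^{\pm t}dx_\pm,\qquad
  g=\alpha^2+\theta_+^2+\theta_-^2 .
\]
The map $(p,t+1)\mapsto(Lp,t)$ preserves $\alpha$ and multiplies both
$\theta_\pm$ by the sign of $\lambda$. Its quotient, the mapping torus $\TT^2_L$,
therefore inherits the \emph{suspension} cosymplectic structure $(\alpha,\beta)$,
the compatible metric $g$, and an adapted pair defined up to a common sign. Since
$R=\tau^{-1}\partial_t$, we have
\[
  \LR\theta_\pm=\pm\mu\theta_\pm\qquad\text{with }\mu=\tau^{-1}\ln\abs\lambda .
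\]
By \eqref{eq:torsion}, the torsion is the positive constant $8\mu^2$.
\end{example}

\section{The critical point condition}\label{sec:critical}

Given a compatible metric $g$, define $\mu\geq0$ by $\norm{\LR g}^2=8\mu^2$ and
let $U=\{\mu>0\}$. The function $\mu^2$ is smooth on $M$, and $\mu$ is smooth
on~$U$.

By \eqref{eq:LRg}, the restriction of $\LR g$ to $\ker\alpha$ is trace-free, so
its eigenvalues are $\pm2\mu$. Over $U$ they are distinct, and the eigenlines are
smooth. Taking $\theta_+$ dual to a local unit eigenvector for $2\mu$, we obtain
an adapted pair with
\[
  a=\mu,\qquad b+c=0 .
\]
We call such a pair \emph{principal}. Principal pairs exist near every point of
$U$, and by Lemma~\ref{lem:pairs} they are unique up to a common sign.

\begin{proposition}\label{prop:critical}
If $g$ is critical, then $R(\mu)=0$ on $U$, and every principal pair satisfies
$\LR\theta_\pm=\pm\mu\theta_\pm$.
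\end{proposition}

\begin{proof}
Let $f$ be a function with compact support in the domain of the pair. For
$s\in\RR$, let $(\theta^s_+,\theta^s_-)$ be either
\[
  \text{the stretch }\ (e^{sf}\theta_+,\ e^{-sf}\theta_-)
  \qquad\text{or the shear }\ (\theta_++sf\theta_-,\ \theta_-).
\]
In both cases $\theta^s_+\wedge\theta^s_-=\beta$. By Lemma~\ref{lem:pairs}, the
metrics $g_s=\alpha^2+(\theta^s_+)^2+(\theta^s_-)^2$, extended by $g$ outside the
support of $f$, are compatible. Let $a_s,b_s,c_s$ be the coefficients of the
deformed pair. Since $a_0=\mu$ and $b_0+c_0=0$, formula \eqref{eq:torsion} gives
\begin{equation}\label{eq:variation}
  0=\frac{d}{ds}\Big|_{s=0}E(g_s)
   =16\int_M\mu\,\frac{\partial a_s}{\partial s}\Big|_{s=0}\vol .
\end{equation}
To find $a_s$, it is enough to compute $\LR\theta_+^s$ modulo $\theta_-$.

For the stretch, $a_s=\mu+sR(f)$. By \eqref{eq:variation} and \eqref{eq:stokes},
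\[
  0=\int_M\mu R(f)\vol=-\int_M fR(\mu)\vol .
\]
As $f$ is arbitrary, $R(\mu)=0$.

For the shear, $a_s=\mu+sfc$, so $\int_M f\mu c\vol=0$ for all $f$. As $\mu>0$ on
$U$, we get $c=0$, and hence $b=-c=0$.
\end{proof}

\section{Structure of critical metrics}\label{sec:structure}

Let $g$ be critical. Outside $U$ the function $\mu^2$ attains its minimum, so
$d(\mu^2)=0$ there. With Proposition~\ref{prop:critical}, this gives $R(\mu^2)=0$
on all of $M$. Thus the Reeb flow $\Phi^t$, which is complete, preserves $\mu$
and $U$.

\begin{lemma}\label{lem:growth}
Let $F$ be a bounded smooth function on $U$ with $R(F)=k\mu F$ for a constant
$k\neq0$. Then $F=0$.
\end{lemma}

\begin{proof}
For $m\in U$ and $t\in\RR$ we have $F(\Phi^t(m))=e^{k\mu(m)t}F(m)$. This is
bounded in $t$ only if $F(m)=0$.
\end{proof}

\begin{proposition}\label{prop:structure}
If $g$ is critical and $\LR g\not\equiv0$, then $\mu$ is a positive constant, and
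every principal pair satisfies
\begin{equation}\label{eq:structure}
  d\theta_\pm=\pm\mu\,\alpha\wedge\theta_\pm .
\end{equation}
\end{proposition}

\begin{proof}
Since $R(\mu^2)=0$, locally on $U$ we can write
$d(\mu^2)=r_+\theta_++r_-\theta_-$. Applying $\LR$, which commutes with $d$, we
find $R(r_\pm)=\mp\mu r_\pm$. The squares $r_\pm^2$ do not depend on the sign of
the pair, so they are defined on all of $U$. They are bounded by
$\max_M\norm{d(\mu^2)}^2$, and Lemma~\ref{lem:growth} with $k=\mp2$ shows that
they vanish. Hence $d(\mu^2)=0$ on $U$ as well as outside it. As $M$ is
connected, $\mu$ is a positive constant and $U=M$.

Next, $\iota_Rd\theta_\pm=\LR\theta_\pm=\pm\mu\theta_\pm$. A $2$-form killed by
$\iota_R$ is a multiple of $\beta$, so there are functions $q_\pm$ with
\[
  d\theta_\pm\mp\mu\,\alpha\wedge\theta_\pm=q_\pm\beta .
\]
Since $\mu$ is constant, $\LR$ multiplies the left-hand side by $\pm\mu$. Thus
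$R(q_\pm)=\pm\mu q_\pm$. The squares $q_\pm^2$ are defined on the whole compact
manifold $M$, and they vanish by Lemma~\ref{lem:growth} with $k=\pm2$.
\end{proof}

\section{Proof of the main theorem}

We first show that a critical metric with non-zero torsion is one of the models,
and then that the models minimize the energy.

\subsection{Critical metrics with positive torsion}

We use the following standard fact \cite[Theorem~6.23]{Lee}: a local isometry
from a complete connected Riemannian manifold to a connected Riemannian manifold
is a covering map.

\begin{lemma}\label{lem:coordinates}
Let $g$ be critical with $\LR g\not\equiv0$. The universal cover $\widetilde M$
has a global principal pair and a diffeomorphism
$(x_+,x_-,z)\colon\widetilde M\to\RR^3$ such that
\begin{equation}\label{eq:coordinates}
  \alpha=dz,\qquad \theta_\pm=e^{\pm\mu z}dx_\pm .
\end{equation}
\end{lemma}

\begin{proof}
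Since $U=M$, the two choices of principal pair at each point form a double cover
of $M$. Hence there is a global choice on $\widetilde M$. Write $\alpha=dz$ on
$\widetilde M$. By \eqref{eq:structure} the forms $e^{\mp\mu z}\theta_\pm$ are
closed, so they have primitives $x_\pm$. The map $(x_+,x_-,z)$ is then a local
isometry from $\widetilde M$ to $\RR^3$ with the metric
$dz^2+e^{2\mu z}dx_+^2+e^{-2\mu z}dx_-^2$. As $M$ is compact, $\widetilde M$ is
complete. The map is therefore a covering of $\RR^3$, hence a diffeomorphism.
\end{proof}

\begin{proposition}\label{prop:quotient}
If $g$ is critical and $\LR g\not\equiv0$, then $(M,\alpha,\beta,g)$ is
isomorphic to one of the models of Example~\ref{ex:model}.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:coordinates}, write $p=(x_+,x_-)$, and let
$\Gamma$ be the deck group. Each $\gamma\in\Gamma$ preserves $\alpha$ and
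multiplies the principal pair by a constant sign $\varepsilon_\gamma$. By
\eqref{eq:coordinates}, this means that
\[
  \gamma(p,z)=(A_\gamma p+w_\gamma,\ z-\sigma_\gamma),\qquad
  A_\gamma=\varepsilon_\gamma
  \begin{pmatrix}e^{\mu\sigma_\gamma}&0\\0&e^{-\mu\sigma_\gamma}\end{pmatrix},
\]
for some $w_\gamma\in\RR^2$ and $\sigma_\gamma\in\RR$. So $\Gamma$ acts affinely
on the $p$-plane, and $\sigma\colon\Gamma\to\RR$ is a homomorphism. Some
$\gamma_0$ has $\sigma_{\gamma_0}\neq0$, for otherwise $z$ would descend to an
unbounded continuous function on $M$. Neither $1$ nor $-1$ is an eigenvalue of
$A_{\gamma_0}$. In particular, $\gamma_0$ has a unique fixed point in the
$p$-plane. Adding constants to $x_\pm$, we take this point to be the origin.

An element of $\ker\sigma$ with $\varepsilon_\gamma=-1$ would fix the point
$(w_\gamma/2,0)$, whereas $\Gamma$ acts freely on $\widetilde M$. Hence
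$\ker\sigma$ consists of the translations by a subgroup $\Lambda\subset\RR^2$,
which is discrete because the orbits of $\Gamma$ in $\widetilde M$ are.
Conjugating these translations by $\gamma$ shows that $A_\gamma\Lambda=\Lambda$
for all $\gamma\in\Gamma$.

We claim that $\Lambda$ has rank two. If $\Lambda=0$, then $\sigma$ is injective
and $\Gamma$ is abelian. Every element then preserves the unique fixed point of
$\gamma_0$, so all $w_\gamma$ vanish. But then $x_+x_-$ descends to an unbounded
continuous function on $M$, which is impossible. If $\Lambda\cong\ZZ$, its
generator is an eigenvector of $A_{\gamma_0}$ with eigenvalue $\pm1$, which is
also impossible. This proves the claim.

In a basis of the lattice $\Lambda$, each $A_\gamma$ lies in
$\mathrm{SL}(2,\ZZ)$. Therefore
$2\cosh(\mu\sigma_\gamma)=\abs{\operatorname{tr}A_\gamma}$ is an integer. It
follows that $\sigma(\Gamma)$ is discrete, say $\sigma(\Gamma)=\tau\ZZ$ with
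$\tau>0$. We may now suppose that $\gamma_0$ was chosen with
$\sigma_{\gamma_0}=\tau$. With $t=z/\tau$ and $L=A_{\gamma_0}$, the group $\Gamma$
is generated by $\Lambda$ and
\[
  \gamma_0\colon(p,t+1)\longmapsto(Lp,t).
\]
Thus $M$ is the mapping torus of $L$ acting on $\RR^2/\Lambda$, and
$x_\pm\circ L=\lambda^{\pm1}x_\pm$ with
$\lambda=\varepsilon_{\gamma_0}e^{\mu\tau}$. In the coordinates $(x,y)$ given by
a positively oriented basis of $\Lambda$, we have
$\beta=dx_+\wedge dx_-=V\,dx\wedge dy$ with $V>0$. Finally,
\eqref{eq:coordinates} reads $\alpha=\tau\,dt$ and
$\theta_\pm=\abs\lambda^{\pm t}dx_\pm$. These are the data of
Example~\ref{ex:model}.
\end{proof}

\subsection{Global minimality of the energy}\label{sec:min}

\begin{proposition}\label{prop:min}
Suppose that $g$ has an adapted pair, defined on $M$ up to a common sign, with
$\LR\theta_\pm=\pm\mu\theta_\pm$ for a constant $\mu$. Then $E(g')\geq E(g)$ for
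every compatible metric $g'$.
\end{proposition}

\begin{proof}
The function $u=-\ln\norm{\theta_+}_{g'}$ does not depend on the sign of
$\theta_+$, so it is smooth on $M$. By Lemma~\ref{lem:pairs}, the $g'$-unit form
$\theta_+'=e^u\theta_+$ extends locally to an adapted pair for $g'$. Since
$\LR\theta_+'=(\mu+R(u))\theta_+'$, the coefficient $a$ of this pair is
$\mu+R(u)$. By \eqref{eq:torsion} and \eqref{eq:stokes},
\[
  E(g')\geq8\int_M\bigl(\mu+R(u)\bigr)^2\vol
  =8\int_M\bigl(\mu^2+R(u)^2\bigr)\vol\geq E(g),
\]
where the last step uses that $g$ has torsion $8\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ is critical, then either (1) holds or, by
Proposition~\ref{prop:quotient}, (2) does. A metric as in (1) has zero energy and
so minimizes $E$. A metric as in (2) minimizes $E$ by Example~\ref{ex:model} and
Proposition~\ref{prop:min}. Lastly, every minimizer is critical. Hence being
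critical, satisfying (1) or (2), and minimizing $E$ are equivalent. The
co-K\"ahler property in (1) was verified in Remark~\ref{rem:cokahler}, and the
torsion in (2) was computed in Example~\ref{ex:model}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH}
L.~Auslander, L.~Green and F.~Hahn,
\emph{Flows on homogeneous spaces},
Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem{CH}
S.-S.~Chern and R.~S.~Hamilton,
\emph{On Riemannian metrics adapted to three-dimensional contact manifolds},
in: Arbeitstagung Bonn 1984, Lecture Notes in Math. 1111, Springer, 1985,
279--308.

\bibitem{Deng}
S.~Deng,
\emph{The second variation of the Dirichlet energy on contact manifolds},
Kodai Math. J. \textbf{14} (1991), 470--476.

\bibitem{DGMP}
S.~Dyhr, \'A.~Gonz\'alez-Prieto, E.~Miranda and D.~Peralta-Salas,
\emph{Cosymplectic Chern--Hamilton conjecture},
arXiv:2505.10379 (2025).

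\bibitem{GY}
S.~I.~Goldberg and K.~Yano,
\emph{Integrability of almost cosymplectic structures},
Pacific J. Math. \textbf{31} (1969), 373--382.

\bibitem{Green}
L.~W.~Green,
\emph{Remarks on uniformly expanding horocycle parameterizations},
J. Differential Geom. \textbf{13} (1978), 263--271.

\bibitem{Hozoori}
S.~Hozoori,
\emph{Anosov contact metrics, Dirichlet optimization and entropy},
arXiv:2311.15397 (2023).

\bibitem{Lee}
J.~M.~Lee,
\emph{Introduction to Riemannian manifolds}, 2nd ed.,
Graduate Texts in Math. 176, Springer, 2018.

\bibitem{MPS}
Y.~Mitsumatsu, D.~Peralta-Salas and R.~Slobodeanu,
\emph{On the existence of critical compatible metrics on contact $3$-manifolds},
arXiv:2311.15833 (2023).

\bibitem{Perrone}
D.~Perrone,
\emph{Torsion and conformally Anosov flows in contact Riemannian geometry},
J. Geom. \textbf{83} (2005), 164--177.

\bibitem{Scott}
P.~Scott,
\emph{The geometries of $3$-manifolds},
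Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Tanno}
S.~Tanno,
\emph{Variational problems on contact Riemannian manifolds},
Trans. Amer. Math. Soc. \textbf{314} (1989), 349--379.

\end{thebibliography}

\end{document}
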